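\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{{\bf C}}
\newcommand{\Mt}{\tilde M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{pf}{\par\noindent{\bf Proof}\ }{\hfill$\Box$\par\medskip}

\title{On the singularities of the $m$-function and the spectrum of second order differential operators with complex coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown, McCormack, Evans and Plum showed that, outside a convex set $Q_b$ determined by the coefficients, the spectrum of a limit-point Sturm--Liouville operator with complex coefficients consists of the poles of its $m$-function. We determine how far the correspondence between spectrum and singularities extends into $Q_b$, where the essential spectrum lies. It persists if the convex sets which shrink to $Q_b$ become thin at a logarithmic rate, and both the rate and the constant in our condition are best possible. For $-y''+qy$ with $q$ of polynomial growth, the spectrum is exactly the set of singularities of $m$ if $\im q=o(1/\log x)$, and $o$ cannot be replaced by $O$. In general the correspondence fails completely: every proper subset of the plane which can occur as $Q_b$ is the essential spectrum of an operator whose $m$-function is meromorphic in the whole plane.
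\end{abstract}

\section{Introduction}

In \cite{BMEP} Brown, McCormack, Evans and Plum carried the Titchmarsh--Weyl theory, in the form given to it by Sims \cite{Sims}, over to the equation
\begin{equation}\label{eq}
-(py')'+qy=\lambda wy
\end{equation}
on $[a,b)$, with $p$ and $q$ complex, $w$ positive and $a$ regular. They constructed an $m$-function and an operator $\Mt$ in $L^2(a,b;wdx)$, and compared the singularities of the one with the spectrum of the other. When all solutions are square integrable (their Cases II and III) the comparison is complete: the spectrum is discrete and is given by the poles of $m$. In the remaining Case I it is governed by the sets
\begin{equation}\label{Qc}
Q_c=\overline{co}\Big\{\frac{q(x)}{w(x)}+tp(x):\ c\le x<b,\ t>0\Big\},\qquad Q_b=\bigcap_{a\le c<b}Q_c ,
\end{equation}
where $\overline{co}$ is the closed convex hull. Their Theorem 4.7 states that outside $Q_b$ (or a larger set, depending on the boundary condition) the spectrum consists of isolated eigenvalues, which are the poles of $m$. It says nothing about $m$ inside $Q_b$, which contains the essential spectrum. For real coefficients more is true. By the theorem of Chaudhuri and Everitt \cite{CE}, a point is in the resolvent set if and only if $m$ is analytic near it, and in the essential spectrum if and only if $m$ is not meromorphic near it.

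The classification in \cite{BMEP} has since been refined in \cite{QZS,XQ}; see also \cite{DG} for general complex potentials. The question of how much of the spectrum an $m$-function sees was taken up, for abstract adjoint pairs, in \cite{BMNW,BHMNW}. These papers deal with isolated spectral points. At other points of the closure of the resolvent set, it is shown in \cite{BHMNW} that analyticity of $m$ implies analyticity of the resolvent bordered by certain projections of finite rank. They also give examples of spectrum which $m$ does not see, using block operators, a first order operator and the Friedrichs model. None of these is of the form (\ref{eq}).

The present paper has two aims. The first is to extend \cite[Theorem 4.7]{BMEP} into $Q_b$. Put
\begin{equation}\label{ell}
\ell(x)=1+\int_a^x\Big(w+\frac1{|p|}+|q|\Big)dt .
\end{equation}
For an open disc $D$ of radius $r$, let $W_D(c)$ be the least width of a closed strip containing $Q_c\cap D$, with $W_D(c)=0$ if this set is empty. We prove in Theorem \ref{main} that if
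\begin{equation}\label{cond}
\limsup_{c\to b}\,W_D(c)\log\ell(c)<\pi r
\end{equation}
and $m$ extends meromorphically to $D$, then the centre of $D$ is not in the essential spectrum. It is in the resolvent set, or is an eigenvalue of algebraic multiplicity $n$, according as $m$ is regular there or has a pole of order $n$. The situations of \cite{BMEP} and \cite{CE} both have $W_D(c)=0$ for $c$ near $b$.

The second aim is to show that the result cannot be improved. Theorem \ref{sharp} shows that it is false with $\le$ in place of $<$ in (\ref{cond}), even for $p=w=1$ and bounded $q$. Theorem \ref{invisible} shows that every possible set $Q_b\ne\C$ is the essential spectrum of an operator whose $m$-function is meromorphic in $\C$. Thus the Chaudhuri--Everitt theorem is false for complex coefficients, even when $p=w=1$ and $\im q\to0$. Moreover, two equations of the form (\ref{eq}) can have the same $m$-function and different essential spectra.

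We use the boundedness criterion of Chisholm and Everitt \cite{ChE} and Muckenhoupt \cite{Mu}, and estimates for subharmonic functions in thin strips. Such estimates go back to the log-log theorem of Levinson \cite{Lev} (see also \cite{Dom}), which Lyubich and Matsaev \cite{LM} applied to resolvents. The log-log condition corresponds here to the convergence of $\int^\infty W_D(c)\,dc/c$ when $q$ is bounded and $p=w=1$. What takes us beyond it is the decay of the Weyl solution proved in Section 3. The examples use complex scaling \cite{AC}, a known means of continuing $m$-functions (see \cite{Ish}), applied to potentials which are analytic above the real axis, as are those of Gasymov \cite{Gas}.

\section{The limit-point theory}

Let $M[y]=w^{-1}[-(py')'+qy]$ on $[a,b)$. We write $L^2$ for $L^2(a,b;wdx)$, $\|\cdot\|$ for its norm and $\|\cdot\|_{(c,d)}$ for the norm of $L^2(c,d;wdx)$. We assume throughout that
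\begin{itemize}
\item[(i)] $w>0$ and $p\ne0$ a.e., $p$ and $q$ are complex-valued, and $w,1/p,q\in L^1_{loc}[a,b)$;
\item[(ii)] Case I holds: for some $\lambda$, not all solutions of (\ref{eq}) are in $L^2$.
\end{itemize}
By variation of parameters, (ii) then holds for every $\lambda$; see \cite[Remark 2.2]{BMEP}. We put $Q=Q_a$. The condition $Q\ne\C$ of \cite{BMEP} is not assumed.

Fix any $\alpha\in\C$, and let $\theta,\phi$ be the solutions of (\ref{eq}) with
\[
\phi(a,\lambda)=\sin\alpha,\quad p\phi'(a,\lambda)=-\cos\alpha,\qquad
\theta(a,\lambda)=\cos\alpha,\quad p\theta'(a,\lambda)=\sin\alpha .
\]
They are entire in $\lambda$, and $[\phi,\theta]=1$, where $[u,v]=p(uv'-vu')$. The letter $C$ denotes positive constants which do not depend on the points of $[a,b)$ involved. By Gronwall's inequality, for $y=\theta,\phi$ and $\lambda$ in a bounded set,
\begin{equation}\label{gron}
|y(x)|+|py'(x)|+\|y\|_{(a,x)}\le e^{C\ell(x)} .
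\end{equation}
Hence $\ell(x)\to\infty$ as $x\to b$, by (ii).

The operator $\Mt$ is the restriction of $M$ to
\[
\{u:\ u,pu'\in AC_{loc}[a,b),\ \ u,M[u]\in L^2,\ \ \cos\alpha\,u(a)+\sin\alpha\,pu'(a)=0\}.
\]
We write $\rho(\Mt)$ for its resolvent set and $R_\lambda=(\Mt-\lambda)^{-1}$. The essential spectrum $\sigma_e(\Mt)$ is the spectrum with the isolated eigenvalues of finite algebraic multiplicity removed. This is the largest of the usual essential spectra. In our examples it is produced by singular sequences, so the choice of definition is immaterial.

If (\ref{eq}) has a non-trivial solution in $L^2$, it is unique up to constant multiples. We then define $m(\lambda)$ by requiring that
\[
\psi(\cdot,\lambda)=\theta(\cdot,\lambda)+m(\lambda)\phi(\cdot,\lambda)\in L^2 ,
\]
with $m(\lambda)=\infty$ if $\phi(\cdot,\lambda)\in L^2$. The next lemma is \cite[Theorems 2.1 and 4.1, Lemma 3.1]{BMEP}, applied on $[c,b)$ with Dirichlet and Neumann conditions.

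\begin{lemma}\label{bmep}
Let $a\le c<b$ and $\lambda\notin Q_c$. Then (\ref{eq}) has a solution $y\in L^2$ with $y(c)=1$. The number $py'(c)$ is non-zero and analytic in $\lambda\in\C\setminus Q_c$. It is the limit of $py_X'(c)$ as $X\to b$, where $y_X$ is the solution with $y_X(c)=1$ and $y_X(X)=0$.

If $u$ is a solution with $[u,y]=1$ and either $u(c)=0$ or $pu'(c)=0$, then the integral operator with kernel $u(\min\{x,t\})y(\max\{x,t\})$ has norm at most $1/\dist(\lambda,Q_c)$ in $L^2(c,b;wdx)$.
\end{lemma}

Cauchy data at $c$ and at $a$ are related by an invertible matrix which is entire in $\lambda$. Therefore $m$ is a holomorphic map of $\C\setminus Q_b$ into the Riemann sphere, and
\begin{equation}\label{limit}
m(\lambda)=-\lim_{X\to b}\frac{\theta(X,\lambda)}{\phi(X,\lambda)},\qquad\lambda\notin Q_b .
\end{equation}
If $\alpha=0$, then $m$ is finite outside $Q$. We say that $m$ {\it extends meromorphically} to an open set $U$ if some function meromorphic in $U$ agrees with $m$ on the whole of $U\setminus Q_b$. Continuation from one side of a cut to a second sheet is thus not an extension in our sense.

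When $m(\lambda)$ is defined and finite, put
\[
B(x,\lambda)=\|\phi(\cdot,\lambda)\|_{(a,x)}\,\|\psi(\cdot,\lambda)\|_{(x,b)} .
\]
For $f\in L^2$ with compact support in $[a,b)$, put
\[
\hat f(\lambda)=\int_a^b\phi fw\,dt,\qquad
E_\lambda f(x)=-\theta(x,\lambda)\int_a^x\phi fw\,dt-\phi(x,\lambda)\int_x^b\theta fw\,dt .
\]
Both are entire in $\lambda$, the second with values in $L^2(a,X;wdx)$ for each $X<b$.

\begin{lemma}\label{res}
A point $\lambda$ lies in $\rho(\Mt)$ if and only if $m(\lambda)$ is defined and finite and $\sup_xB(x,\lambda)<\infty$. In that case, for $f$ of compact support,
\begin{equation}\label{green}
R_\lambda f=E_\lambda f-m(\lambda)\hat f(\lambda)\phi(\cdot,\lambda).
\end{equation}
The function $m$ is analytic on $\rho(\Mt)$, and meromorphic at each pole of $R_\lambda$.
\end{lemma}

\begin{pf}
By \cite{ChE,Mu}, the operator $f\mapsto\psi(x)\int_a^x\phi fw\,dt$ is bounded in $L^2$ if and only if $\sup_xB(x,\lambda)<\infty$. In that case its transpose is also bounded, and so is
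\[
f\mapsto-\psi(x)\int_a^x\phi fw\,dt-\phi(x)\int_x^b\psi fw\,dt .
\]
Differentiation shows that this is a right inverse of $\Mt-\lambda$. Since $\phi\notin L^2$, the operator $\Mt-\lambda$ is injective, and so $\lambda\in\rho(\Mt)$.

Conversely, let $\lambda\in\rho(\Mt)$ and let $f$ have compact support. The function $E_\lambda f$ solves $(M-\lambda)u=f$ and satisfies the boundary condition at $a$. Hence $R_\lambda f=E_\lambda f+k\phi$ for a constant $k$, and near $b$ this equals $-\hat f(\lambda)\theta+k\phi$. Taking $\hat f(\lambda)\ne0$ shows that $m(\lambda)$ is defined and finite, and then (\ref{green}) follows for every $f$. The choice $f=\overline\phi\,1_{(a,x)}$ gives $B(x,\lambda)\le\|R_\lambda\|$.

Finally, (\ref{green}) shows that $m\hat f^{\,2}+\int_a^b(R_\lambda f)fw\,dx$ is the restriction of an entire function. Since $f$ can be chosen so that $\hat f$ does not vanish at a given point, the last assertion follows.
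\end{pf}

\begin{lemma}\label{tail}
Let $a\le c\le x<b$ and $\lambda\notin Q_c$, and let $m(\lambda)$ be finite. Then
\begin{equation}\label{tailb}
B(x,\lambda)\le\frac1{\dist(\lambda,Q_c)}+e^{C\ell(c)}\big(1+\|\psi\|\big)\|\psi\|_{(x,b)},
\end{equation}
with $C$ uniform for $\lambda$ in bounded sets. In particular $\lambda\in\rho(\Mt)$.
\end{lemma}

\begin{pf}
Let $\Phi=|\phi(c)|+|p\phi'(c)|$. Since $[\phi,\psi]=1$, one of $|\psi(c)|$, $|p\psi'(c)|$ is at least $1/\Phi$. Hence there is a number $k$ with $|k|\le\Phi^2$ such that $u=\phi-k\psi$ satisfies $u(c)=0$ or $pu'(c)=0$. Applying the operator of Lemma \ref{bmep} to $\overline u\,1_{(c,x)}$ gives
\[
\|u\|_{(c,x)}\|\psi\|_{(x,b)}\le1/\dist(\lambda,Q_c).
\]
Also $\|\phi\|_{(a,x)}\le\|\phi\|_{(a,c)}+\|u\|_{(c,x)}+\Phi^2\|\psi\|$. Now (\ref{tailb}) follows from (\ref{gron}), and the last assertion from Lemma \ref{res}.
\end{pf}

\section{Properties of $m$ and of the Weyl solution}

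The function $\ell$ bounds the growth of solutions but says nothing about their decay. For that we use
\[
s(x,\lambda)=\log\big(e+\|\phi(\cdot,\lambda)\|_{(a,x)}^2\big).
\]
If $\lambda\in\rho(\Mt)$, then $s(\cdot,\lambda)$ increases continuously from $1$ to $\infty$, and by Lemma \ref{res}
\begin{equation}\label{dec0}
\|\psi(\cdot,\lambda)\|^2_{(x,b)}\le C_\lambda e^{-s(x,\lambda)} .
\end{equation}
The growth of $\phi$ at one point of the resolvent set controls the growth of all solutions at all points of $\C$.

\begin{lemma}\label{growth}
Let $\mu\in\rho(\Mt)$. Then, uniformly for $\lambda$ in a bounded set,
\[
\|\theta(\cdot,\lambda)\|_{(a,x)}+\|\phi(\cdot,\lambda)\|_{(a,x)}\le e^{Cs(x,\mu)} .
\]
\end{lemma}

\begin{pf}
Write $\phi_1=\phi(\cdot,\mu)$, $\psi_1=\psi(\cdot,\mu)$ and
\[
F(x)=e^{s(x,\mu)},\qquad G(x)=\|\psi_1\|^2_{(x,b)},\qquad h=\frac{|\phi_1|^2}{F}+F|\psi_1|^2 .
\]
We have $F'=w|\phi_1|^2$, $G'=-w|\psi_1|^2$ and, by (\ref{dec0}), $FG\le C$. Integration by parts gives
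\begin{equation}\label{H}
H(x):=\int_a^xhw\,dt\le\log F(x)+F(a)G(a)+\int_a^xGF'\,dt\le Cs(x,\mu).
\end{equation}
Let $y$ be $\theta(\cdot,\lambda)$ or $\phi(\cdot,\lambda)$, and put $U=[y,\psi_1]$, $V=[\phi_1,y]$. Then
\[
y=U\phi_1+V\psi_1,\qquad U'=(\lambda-\mu)wy\psi_1,\qquad V'=-(\lambda-\mu)wy\phi_1 .
\]
Let $N=F|U|^2+|V|^2/F$. By the Cauchy--Schwarz inequality, both $|y|$ and $F|U\psi_1|+|V\phi_1|/F$ are at most $(Nh)^{1/2}$. Hence
\[
N'\le F'|U|^2+2|\lambda-\mu|\,w|y|\big(F|U\psi_1|+|V\phi_1|/F\big)\le khwN,
\]
where $k=1+2|\lambda-\mu|$. Thus $N\le N(a)e^{kH}$ and
\[
\|y\|^2_{(a,x)}\le\int_a^xNH'\,dt\le N(a)e^{kH(x)} .
\]
As $N(a)$ does not depend on $\lambda$, the lemma follows from (\ref{H}).
\end{pf}

\begin{theorem}\label{decay}
Let $D$ be an open disc almost every point of which is in $\rho(\Mt)$. Suppose that $m$ agrees almost everywhere in $D$ with a meromorphic function, again denoted by $m$. Let $D'$ and $D''$ be discs with $\overline{D'}\subset D''$ and $\overline{D''}\subset D$. Let $\varpi$ be the monic polynomial whose zeros are the poles of $m$ in $\overline{D''}$, repeated according to order, and put $\Psi=\varpi\theta+(\varpi m)\phi$. Fix $\mu\in\rho(\Mt)$ and write $s(x)=s(x,\mu)$. Then there is $\gamma>0$ such that
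\begin{equation}\label{dec}
\|\Psi(\cdot,\lambda)\|_{(x,b)}\le Ce^{-\gamma s(x)}\qquad(\lambda\in D',\ a\le x<b).
\end{equation}
In particular, (\ref{eq}) has a non-trivial solution in $L^2$ for every $\lambda\in D$.
\end{theorem}

\begin{pf}
The argument is a variant of Hartogs' lemma. Choose $a=x_1<x_2<\dots$ with $s(x_k)=k$, so that $x_k\to b$, and put
\[
u_k(\lambda)=\frac1k\log\|\Psi(\cdot,\lambda)\|_{(x_k,x_{k+1})} .
\]
The logarithm of the norm of an analytic vector-valued function is subharmonic, so $u_k$ is subharmonic in $D''$. By Lemma \ref{growth}, $u_k\le C$ there, uniformly in $k$.

If $\lambda\in\rho(\Mt)$, then Lemma \ref{growth} with $\lambda$ and $\mu$ interchanged gives $s(x)\le C_\lambda s(x,\lambda)$. By (\ref{dec0}), therefore, $\limsup_ku_k(\lambda)<0$ for almost every $\lambda\in D''$. The uniformly bounded functions
\[
v_k=\sup_{j\ge k}\max\{u_j,-1\}
\]
thus decrease, and converge in $L^1(D'')$, to a function $v$ which is negative almost everywhere.

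Fix a radius so small that the disc $\Delta_\lambda$ of this radius about any $\lambda\in\overline{D'}$ lies in $D''$. The mean of $v$ over $\Delta_\lambda$ is negative and continuous in $\lambda$, hence at most $-2\gamma$ for some $\gamma>0$. For all large $k$, the mean of $v_k$ over every $\Delta_\lambda$ is then at most $-\gamma$. By the sub-mean value property, $u_k\le-\gamma$ on $D'$ for these $k$. Consequently $\|\Psi\|_{(x_k,x_{k+1})}\le Ce^{-\gamma k}$ on $D'$ for all $k$, and summation gives (\ref{dec}).

Finally, $\varpi$ and $\varpi m$ have no common zero in $D'$, so $\Psi$ is a non-trivial solution, and $D'$ may be any smaller disc.
\end{pf}

\section{The spectrum of $\Mt$}

We begin with isolated points. The statement on multiplicities in the next lemma was left open for Case I at the end of \cite[Section 4]{BMEP}. It is essentially known from the abstract theory of \cite[Section 4]{BMNW}, and has an analogue for Jacobi matrices \cite{Beck}. We include a direct proof.

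\begin{lemma}\label{isol}
Suppose that a punctured neighbourhood of $\lambda_0$ lies in $\rho(\Mt)$. Then $\lambda_0\in\rho(\Mt)$ if and only if $m$ has a removable singularity at $\lambda_0$. For $1\le n<\infty$, the point $\lambda_0$ is an eigenvalue of algebraic multiplicity $n$ if and only if $m$ has a pole of order $n$ there.
\end{lemma}

\begin{pf}
Let $P=-(2\pi i)^{-1}\oint R_\lambda\,d\lambda$ be the Riesz projection at $\lambda_0$. If $P$ has finite rank, then $R_\lambda$ is meromorphic at $\lambda_0$ \cite[Section III.6.5]{Kato}, and so is $m$ by Lemma \ref{res}. It therefore suffices to show that $P$ has rank $n$ when $m$ has a pole of order $n\ge0$, order $0$ meaning a removable singularity.

Write $m=\sum_{j\ge-n}m_j(\lambda-\lambda_0)^j$ and $\phi=\sum_{j\ge0}\phi_j(\lambda-\lambda_0)^j$. For $f$ of compact support, (\ref{green}) gives
\[
Pf=\sum_{j,k\ge0,\ j+k<n}m_{-1-j-k}\,\phi_j\int_a^b\phi_kfw\,dt .
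\]
The $\phi_j$ are linearly independent, because $\phi_0\ne0$, $(M-\lambda_0)\phi_0=0$ and $(M-\lambda_0)\phi_j=\phi_{j-1}$. Hence the $n$ integrals take arbitrary values as $f$ varies. For $n\ge1$ the $n\times n$ matrix $(m_{-1-j-k})$ is invertible, since it has $m_{-n}\ne0$ on the anti-diagonal and zeros below it. So $P$ maps a dense subspace of $L^2$ onto the span of $\phi_0,\dots,\phi_{n-1}$, and has rank $n$.
\end{pf}

The constant in (\ref{cond}) comes from the following estimate.

\begin{lemma}\label{strip}
Let $0<\kappa<\pi r$. There are positive numbers $\epsilon$, $A_0$, $C$, depending only on $\kappa$ and $r$, with the following property. Let $A\ge A_0$, let $S$ be a closed strip of width $W=\kappa/\log A$, and let $u$ be subharmonic in $|\lambda|<r$. If
\[
u\le A\quad\mbox{everywhere},\qquad u(\lambda)\le\log^+\frac1{\dist(\lambda,S)}\quad\mbox{for }\lambda\notin S,
\]
then $u\le C$ in $|\lambda|<\epsilon$.
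\end{lemma}

\begin{pf}
After a rotation, $S=\{|\im\lambda-t_0|\le W/2\}$. Choose $\nu>1$ and $\epsilon>0$ with $\nu^2\kappa\le\pi(r-6\epsilon)$, and take $A_0>1$ so large that $\nu W\le\epsilon$. Let $S'=\{|\im\lambda-t_0|\le\nu W/2\}$. Outside the interior of $S'$ we have $u\le L$, where $L=\log^+\big(2/((\nu-1)W)\big)$. We claim that
\begin{equation}\label{claim}
u\le L+C\qquad\mbox{in }|\lambda|<2\epsilon .
\end{equation}
Only points of $S'$ need be considered, so suppose that $S'$ meets this disc. Then $|\im\lambda|\le3\epsilon$ on $S'$, and the closed rectangle $\{\lambda\in S':|\re\lambda|\le r-4\epsilon\}$ lies in $|\lambda|<r$. With $k=\pi/(\nu^2W)$, the harmonic function
\[
v(\lambda)=A\,\frac{\cosh(k\re\lambda)\,\cos(k(\im\lambda-t_0))}{\cosh(k(r-4\epsilon))\,\cos(\pi/2\nu)}
\]
is positive on the rectangle and at least $A$ on its vertical sides. By the maximum principle, $u\le L+v$ in the rectangle. For $|\lambda|<2\epsilon$ we have $v\le CAe^{-k(r-6\epsilon)}$, and
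\[
k(r-6\epsilon)=\frac{\pi(r-6\epsilon)}{\nu^2\kappa}\log A\ge\log A .
\]
This proves (\ref{claim}).

Using (\ref{claim}) where $|\im\lambda-t_0|\le W$, and the hypothesis elsewhere, we obtain
\[
u(\lambda)\le C+\log^+\frac1{|\im\lambda-t_0|}\qquad(|\lambda|<2\epsilon).
\]
The integral of the right-hand side over this disc is bounded independently of $t_0$ and $A$. The sub-mean value property on discs of radius $\epsilon$ completes the proof.
\end{pf}

We can now prove our main result.

\begin{theorem}\label{main}
Let (\ref{eq}) be in Case I, and let $D$ be the open disc with centre $\lambda_0$ and radius $r$. Suppose that
\[
\limsup_{c\to b}\,W_D(c)\log\ell(c)<\pi r
\]
and that $m$ extends meromorphically to $D$. Then $\lambda_0\notin\sigma_e(\Mt)$. If the extension is analytic at $\lambda_0$, then $\lambda_0\in\rho(\Mt)$. If it has a pole of order $n$ there, then $\lambda_0$ is an isolated eigenvalue of algebraic multiplicity $n$.
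\end{theorem}

\begin{pf}
Since $\ell(c)\to\infty$, we have $W_D(c)\to0$, and so $Q_b\cap D$ has zero area. By Lemma \ref{tail}, every point of $D\setminus Q_b$ other than a pole of $m$ is in $\rho(\Mt)$. Thus Theorem \ref{decay} applies. Choose $\kappa$ and $r'<r$ with
\begin{equation}\label{kappa}
\limsup_{c\to b}W_D(c)\log\ell(c)<\kappa<\pi r' ,
\end{equation}
let $D'$ be the disc of radius $r'$ about $\lambda_0$, and take $\varpi,\Psi,s,\gamma$ from that theorem. By (\ref{dec}), $\Psi$ is a uniform limit on $D'$ of its truncations, so it is an analytic $L^2$-valued function there. Hence
\[
u_x(\lambda)=\log\big(|\varpi(\lambda)|\,\|\phi(\cdot,\lambda)\|_{(a,x)}\|\Psi(\cdot,\lambda)\|_{(x,b)}\big)
\]
is subharmonic in $D'$. Away from the poles of $m$ it equals $\log(|\varpi|^2B(x,\cdot))$. By Lemma \ref{growth} and (\ref{dec}),
\begin{equation}\label{crude}
u_x\le C_0s(x)\qquad\mbox{in }D'.
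\end{equation}
Multiplying (\ref{tailb}) by $|\varpi|^2$ and using (\ref{dec}), we also have
\begin{equation}\label{fine}
e^{u_x(\lambda)}\le\frac{C}{\dist(\lambda,Q_c)}+e^{C_1\ell(c)-\gamma s(x)}\qquad(c\le x,\ \lambda\in D'\setminus Q_c).
\end{equation}

By (\ref{gron}) we may enlarge $C_1$ so that $\gamma s(x)\le C_1\ell(x)$ for all $x$. Since $s(x)\to\infty$, for $x$ near $b$ there is then $c=c(x)\le x$ with
\[
C_1\ell(c)=\gamma s(x),
\]
and $c\to b$ as $x\to b$. With this choice the last term of (\ref{fine}) equals $1$.

Put $A=C_0s(x)$, which is a fixed multiple of $\ell(c)$. By (\ref{kappa}), for $x$ near $b$ the set $Q_c\cap D$ lies in a closed strip $S$ of width $\kappa/\log A$. For $\lambda\in D'\setminus S$ we have $\dist(\lambda,Q_c)\ge\min\{r-r',\dist(\lambda,S)\}$. So (\ref{fine}) gives
\[
u_x(\lambda)\le C_2+\log^+\frac1{\dist(\lambda,S)}\qquad(\lambda\in D'\setminus S),
\]
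with $C_2\ge0$ independent of $x$. In view of (\ref{crude}), Lemma \ref{strip} applies to $u_x-C_2$ in $D'$. It yields $\epsilon>0$ such that $u_x(\lambda)\le C$ for $|\lambda-\lambda_0|<\epsilon$ and all $x$ near $b$.

If $|\lambda-\lambda_0|<\epsilon$ and $\lambda$ is not a pole of $m$, it follows that $\psi(\cdot,\lambda)\in L^2$ and $\sup_xB(x,\lambda)<\infty$. Hence $\lambda\in\rho(\Mt)$ by Lemma \ref{res}. Lemma \ref{isol} now gives the theorem.
\end{pf}

\begin{cor}\label{CE}
Suppose that $W_D(c)\log\ell(c)\to0$ as $c\to b$, for every disc $D$. Then, for every $\lambda_0\in\C$:
\begin{itemize}
\item[(a)] $\lambda_0\in\rho(\Mt)$ if and only if $m$ extends analytically to a neighbourhood of $\lambda_0$;
\item[(b)] $\lambda_0$ is an isolated eigenvalue of algebraic multiplicity $n$ if and only if $m$ extends meromorphically to a neighbourhood of $\lambda_0$ with a pole of order $n$ at $\lambda_0$;
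\item[(c)] $\lambda_0\in\sigma_e(\Mt)$ if and only if $m$ extends meromorphically to no neighbourhood of $\lambda_0$.
\end{itemize}
\end{cor}

\begin{pf}
If $\lambda_0\notin\sigma_e(\Mt)$, Lemma \ref{isol} applies. If $m$ extends meromorphically near $\lambda_0$, Theorem \ref{main} applies.
\end{pf}

\begin{cor}\label{realp}
Let $p$ be real and suppose that
\[
\delta:=\limsup_{x\to b}\frac{|\im q(x)|}{w(x)}\log\ell(x)<\infty .
\]
Then every point of $\sigma_e(\Mt)$ is within distance $2\delta/\pi$ of a point near which $m$ has no meromorphic extension. If $\delta=0$, then (a), (b) and (c) hold.
\end{cor}

\begin{pf}
The set $Q_c$ lies in the strip $|\im\lambda|\le(\delta+o(1))/\log\ell(c)$. In particular $\C\setminus Q_b$ is dense, so local extensions of $m$ agree where they overlap. If $m$ extends near each point of the closed disc $|\lambda-\lambda_0|\le2\delta/\pi$, it therefore extends to a larger open disc about $\lambda_0$, and that disc satisfies (\ref{cond}).
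\end{pf}

\begin{rem}\rm
A small disc about a point outside $Q_b$ has $W_D(c)=0$ for $c$ near $b$. Given the meromorphy of $m$ in \cite[Theorem 3.5]{BMEP}, Theorem \ref{main} thus contains \cite[Theorem 4.7]{BMEP}. Corollary \ref{CE} also admits non-real $p$: its hypothesis holds if $w=1$, $\re q$ is bounded below, and both $\arg p$ and $\im q$ are $o(1/\log\ell)$.
\end{rem}

\begin{rem}\rm
If $p=w=1$ on $[0,\infty)$ and $q$ has at most polynomial growth, then $\delta=0$ means that $\im q=o(1/\log x)$. No regularity of $q$ is required. In general $\ell$ enters only through (\ref{gron}), so it may be replaced by any continuous non-decreasing function $\ell\ge1$ for which (\ref{gron}) holds. We do not know whether $\im q=o(1/\log x)$ suffices when $p=w=1$ and $\re q$ grows arbitrarily fast.
\end{rem}

\section{Examples}

In this section $[a,b)=[0,\infty)$, $p=w=1$ and $\alpha=0$. We construct potentials with long, slowly varying wells. The wells create essential spectrum, but they disappear when the half-line is deformed into the upper half-plane.

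\subsection{A class of potentials}

Let $X_1\ge100$ and $X_{n+1}\ge X_n^4$, so that $\log X_n\ge4^n$. Put
\[
J_n=[X_n/2,2X_n],\qquad T_n=X_n/\log X_n,\qquad L_n=\log T_n\ge\tfrac12\log X_n,
\]
and define
\[
\chi_n(z)=\frac1{L_n}\int_1^{T_n}\frac{i\,dt}{z-X_n+it}\qquad(\im z>-1).
\]
For real $z=x$ the integrand is $(t+i\xi)/(\xi^2+t^2)$ with $\xi=x-X_n$. Hence
\begin{equation}\label{chi}
\chi_n(X_n)=1,\quad0\le\re\chi_n(x)\le1,\quad|\im\chi_n(x)|\le\frac\pi{2L_n},\quad|\chi_n'(x)|\le\frac1{L_n}.
\end{equation}
For $\im z\ge0$ we have $|\chi_n(z)|\le2X_n/(|z-X_n|\log^2X_n)$. Fix $\tau>0$. On treating $|z|\le2X_n$ and $|z|\ge2X_n$ separately, we find that
\[
|\chi_n(z)|\log(|z|+2)\le\frac{C_\tau}{\log X_n}\qquad(\im z\ge0,\ |z-X_n|\ge\tau X_n).
\]
For fixed $n$ the left-hand side tends to $0$ as $z\to\infty$. So if $A_n=O(n)$, dominated convergence gives
\begin{equation}\label{far}
\sum_{n:\ |z-X_n|\ge\tau X_n}|A_n\chi_n(z)|=o\Big(\frac1{\log|z|}\Big)\qquad(z\to\infty,\ \im z\ge0).
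\end{equation}
If $|A_n|\le2n$, the sum is also at most $C_\tau/\log(|z|+2)$, with $C_\tau$ independent of the two sequences.

Given $d\in(0,\infty]$, let $q_0(z)=d$ if $d<\infty$, and
\[
q_0(z)=\sum_{k=1}^\infty\frac z{z+\sqrt{X_k}}\qquad\mbox{if }d=\infty .
\]
In $\re z\ge0$ each term of this series has non-negative real part, has modulus at most $\min\{1,|z|/\sqrt{X_k}\}$, and tends to $1$ as $z\to\infty$. In both cases, therefore,
\begin{equation}\label{q0}
|q_0(z)|\le C\log(|z|+2),\qquad\re q_0(z)\to d\quad\mbox{as }z\to\infty,\ \re z\ge0 .
\end{equation}
Also $q_0\ge0$ on $[0,\infty)$. When $d=\infty$, splitting the series after $k=n$ gives
\begin{equation}\label{step}
q_0(x)=n+O(nX_n^{-1/2})\qquad(x\in J_n),
\end{equation}
with an absolute constant. Our potentials are
\begin{equation}\label{pot}
q=q_0+\sum_{n=1}^\infty A_n\chi_n,\qquad A_n=O(n).
\end{equation}
They are analytic in the region $\re z>-1$, $\im z>-1$. By (\ref{far}), as $x\to\infty$,
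\begin{equation}\label{real}
q(x)=q_0(x)+o(1/\log x)+\begin{cases}A_n\chi_n(x),&x\in J_n,\\ 0,&x\notin\bigcup_nJ_n.\end{cases}
\end{equation}
In particular $|q(x)|\le C\log(x+2)$.

\begin{lemma}\label{deform}
For the potential (\ref{pot}), equation (\ref{eq}) is in Case I, and the following hold.
\begin{itemize}
\item[(a)] If $\zeta$ is a limit point of the sequence $q(X_n)$, then $\zeta+[0,\infty)\subseteq\sigma_e(\Mt)$.
\item[(b)] There is a Case I equation $-(\hat pu')'+\hat qu=\lambda u$ on $[0,\infty)$, with $\hat Q\ne\C$ and $\hat Q_b\subseteq\{\re\lambda\ge d\}$, whose $m$-function $\hat m$ (for $\alpha=0$) agrees with $m$ outside $Q_b\cup\hat Q_b$.
\item[(c)] $m$ extends meromorphically to $\{\re\lambda<d\}$.
\end{itemize}
\end{lemma}

\begin{pf}
We first show that Case I holds whenever
\begin{equation}\label{caseI}
w=1,\qquad|p|\le1,\qquad\re p\ge\tfrac12,\qquad|q(x)|\le C\log(x+2).
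\end{equation}
Let $y$ solve (\ref{eq}) with $\lambda=0$, and let $\eta$ be a smooth cut-off equal to $1$ on $(n,n+1)$ and supported in $(n-1,n+2)$, where $n\ge2$. Multiplying the equation by $\eta^2\overline y$, integrating by parts and taking real parts gives
\[
\|y'\|_{(n,n+1)}\le C(\log n)^{1/2}\|y\|_{(n-1,n+2)} .
\]
Integration of $[\phi,\theta]=1$ over $(n,n+1)$ then yields
\[
(\log n)^{-1/2}\le C\|\phi\|_{(n-1,n+2)}\|\theta\|_{(n-1,n+2)} .
\]
The left-hand side is not summable, so $\theta$ and $\phi$ are not both in $L^2$.

(a) Since $A_n/L_n\to0$, it follows from (\ref{chi}), (\ref{step}) and (\ref{real}) that $q(x)-q(X_n)\to0$ uniformly on $|x-X_n|\le R$, for each fixed $R$. Let $k$ be real, and let $\eta\in C_0^\infty(-1,1)$ have norm $1$. Along a subsequence on which $q(X_n)\to\zeta$, the unit vectors
\[
f_n(x)=R^{-1/2}e^{ikx}\eta\big((x-X_n)/R\big)
\]
satisfy $\|(\Mt-\zeta-k^2)f_n\|\le C/R+o(1)$ for $R\ge1$. Letting $R\to\infty$ slowly with $n$, we obtain a singular sequence for $\zeta+k^2$.

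(b) Fix $\beta\in C_0^\infty(\frac12,2)$ with $\beta\ge0$, $\beta(1)>0$ and $|\beta'|\le\frac14$. Put
\[
z(x)=x+i\sum_nX_n\beta(x/X_n),\qquad\omega(x)=z'(x)^{-1/2},
\]
with the principal square root. This path lies in the closed first quadrant. It coincides with the real axis near $0$ and near each point $2X_n$, and $z'',z'''\to0$ at infinity. Moreover there is $\tau>0$ with $|z(x)-X_n|\ge\tau X_n$ for all $x$ and $n$.

The solutions $y$ of $-y''+qy=\lambda y$ are analytic in the region where $q$ is. The function $Y(x)=y(z(x))$ satisfies $\omega^2(\omega^2Y')'=(q(z(x))-\lambda)Y$. Hence $u=Y/\omega$ satisfies $-(\hat pu')'+\hat qu=\lambda u$, with
\[
\hat p=\omega^4=(z')^{-2},\qquad\hat q(x)=q(z(x))-\omega(\omega^2\omega')' .
\]
By (\ref{far}), $\hat q(x)=q_0(z(x))+o(1)$. By (\ref{q0}) and $|\beta'|\le\frac14$, the coefficients $\hat p,\hat q$ satisfy (\ref{caseI}), and $\re\hat q(x)\to d$. As $\re\hat p>0$, the set $\hat Q_c$ lies in the half-plane $\re\lambda\ge\inf_{x\ge c}\re\hat q(x)$. This gives the assertions on $\hat Q$ and $\hat Q_b$.

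Near $0$ and near $2X_n$ we have $z(x)=x$ and $\omega=1$. So the transformation takes $\theta,\phi$ to the corresponding solutions $\hat\theta,\hat\phi$ of the new equation, and
\[
\hat\theta(2X_n,\lambda)=\theta(2X_n,\lambda),\qquad\hat\phi(2X_n,\lambda)=\phi(2X_n,\lambda).
\]
By (\ref{limit}), $m=\hat m$ outside $Q_b\cup\hat Q_b$.

(c) The function $\hat m$ is a holomorphic map of the connected set $\{\re\lambda<d\}$ into the sphere. It is finite outside $\hat Q$, and so for all $\lambda$ with $-\re\lambda$ large. Hence it is meromorphic, and by (b) it is the required extension.
\end{pf}

\subsection{The constant $\pi$ is best possible}

\begin{theorem}\label{sharp}
For each $d\in(0,\infty)$ there is a bounded smooth potential $q$ such that $\sigma_e(\Mt)=Q_b=[0,\infty)$, the function $m$ extends meromorphically to $\{\re\lambda<d\}$, and
\begin{equation}\label{equal}
\limsup_{x\to\infty}|\im q(x)|\log x=\frac{\pi d}2,\qquad\limsup_{c\to\infty}W_D(c)\log\ell(c)=\pi d,
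\end{equation}
where $D=\{|\lambda|<d\}$.
\end{theorem}

\begin{pf}
Take $q_0=d$ and $A_n=-d$ in (\ref{pot}). On $J_n$ we have $L_n\sim\log x$. So (\ref{chi}) and (\ref{real}) show that $q$ is bounded, that $q(X_n)\to0$, and that
\[
\re q(x)\ge-o(1),\qquad|\im q(x)|\le\frac{\pi d/2+o(1)}{\log x}.
\]
Thus $Q_b\subseteq[0,\infty)$. By Lemma \ref{deform}, $[0,\infty)\subseteq\sigma_e(\Mt)$ and $m$ extends as stated. The function $m$ is meromorphic in the connected set $\C\setminus Q_b$, so Theorem \ref{main} gives $\sigma_e(\Mt)\subseteq Q_b$.

Since $\log\ell(c)\sim\log c$, both relations in (\ref{equal}) hold with $\le$. If either inequality were strict, Theorem \ref{main} would give $0\notin\sigma_e(\Mt)$.
\end{pf}

Thus Theorem \ref{main} fails if equality is allowed in (\ref{cond}), and the distance $2\delta/\pi$ in Corollary \ref{realp} is attained for every $\delta>0$.

\subsection{Essential spectrum which $m$ does not see}

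For any equation (\ref{eq}), each $Q_c$ contains a half-line. The recession cones of these nested closed convex sets therefore have a unit vector in common. Multiplying $p$ and $q$ by a constant of modulus one rotates the $\lambda$-plane, and after such a rotation $Q_b+[0,\infty)=Q_b$. So the next theorem covers, up to rotation, every non-empty set other than $\C$ which can occur as $Q_b$.

\begin{theorem}\label{invisible}
Let $\Sigma\ne\C$ be a non-empty closed convex set with $\Sigma+[0,\infty)=\Sigma$, and let $g(x)\to\infty$ as $x\to\infty$. There is a smooth potential $q$ with $|q(x)|\le C\log(x+2)$ and $Q\ne\C$, for which Case I holds and
\begin{itemize}
\item[(a)] $\sigma_e(\Mt)=Q_b=\Sigma$;
\item[(b)] $m$ extends meromorphically to $\C$, and the extension is the $m$-function of another Case I equation of the form (\ref{eq}), which has $\hat Q\ne\C$ and empty essential spectrum;
\item[(c)] $\dist(q(x),\Sigma)\le g(x)/\log x$ for large $x$; if $\Sigma$ has interior points, then $Q_c=\Sigma$ for all large $c$.
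\end{itemize}
\end{theorem}

\begin{pf}
Adding a constant to $q$ translates all the sets involved. So we may assume that $0\in\Sigma$, and that $0$ is an interior point if $\Sigma$ has any. Choose $\zeta_n\in\Sigma$ with $|\zeta_n|\le n$, such that every point of $\Sigma$ is a limit point of the sequence. Take the $\zeta_n$ in the interior of $\Sigma$ if this is non-empty. The segment $I_n$ from $\zeta_n$ to $n$ lies in $\Sigma$. If $\Sigma$ has interior points, then $I_n$ and $[0,\infty)$ are each at a positive distance from $\partial\Sigma$.

Take $d=\infty$ and $A_n=\zeta_n-n$ in (\ref{pot}). By (\ref{chi}), (\ref{step}) and the uniform bound following (\ref{far}),
\begin{equation}\label{seg}
\big|q(x)-n-(\zeta_n-n)\re\chi_n(x)\big|\le\frac{C_3n}{\log x}\qquad(x\in J_n),
\end{equation}
where $C_3$ does not depend on the sequence $X_n$. Thus $q(x)$ is within $C_3n/\log x$ of $I_n$ on $J_n$, and $q(X_n)-\zeta_n\to0$. Outside the intervals $J_n$, (\ref{real}) shows that $q(x)$ is within $o(1/\log x)$ of $[0,\infty)$.

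Now choose $X_n$ so large that $g(x)\ge C_3n$ on $J_n$. If $\Sigma$ has interior points, require also that $C_3n/\log x<\dist(I_n,\partial\Sigma)$ on $J_n$. Then the inequality in (c) holds, and in the second case $q(x)\in\Sigma$ for large $x$, so that $Q_c\subseteq\Sigma$ for large $c$. In either case $\dist(q(x),\Sigma)\to0$, because $n/\log X_n\to0$. Hence $Q\ne\C$ and $Q_b\subseteq\Sigma$.

By Lemma \ref{deform}, Case I holds, $\Sigma\subseteq\sigma_e(\Mt)$, $\hat Q_b=\emptyset$, and $\hat m$ is a meromorphic extension of $m$ to $\C$. Theorem \ref{main} gives $\sigma_e(\Mt)\subseteq Q_b$, which proves (a) and completes (c). Applied to the deformed equation, it shows that the essential spectrum of that equation is empty, which proves (b).
\end{pf}

\begin{rem}\rm
With $\Sigma=[0,\infty)$ we obtain a potential with $|\im q(x)|\le g(x)/\log x$ for large $x$, whose essential spectrum is $[0,\infty)$ and whose $m$-function has no singularities other than poles. By Theorem \ref{decay}, the equation then has a non-trivial solution in $L^2$ for every complex $\lambda$. When $\Sigma$ has interior points, (c) shows that no rate of convergence of $Q_c$ to $Q_b$ makes $m$ detect the essential spectrum. The thinness required in Theorem \ref{main} is therefore indispensable. Part (b) does not conflict with Borg--Marchenko uniqueness for complex potentials \cite{BPW}, since $\hat p\ne1$.
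\end{rem}

\end{document}
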